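\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sh}[1]{\medskip \noindent {\bf #1}}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\lk}{link}

\begin{document}
\title[]{Edge Numbers of Flag Manifolds with Few Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a flag $(2m-1)$-dimensional manifold with $n\le 9m$ vertices has no more edges than the join of $m$ cycles of nearly equal length on $n$ vertices, and that for $n\le 8m$ this join is the only maximizer. This proves a conjecture of Lutz and Nevo in every odd dimension for a range of $n$. It does not settle the conjecture for all $n$.
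\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
The Upper Bound Theorem gives the largest possible face numbers of a simplicial sphere with a given dimension and number of vertices. For flag spheres of odd dimension, the role of the cyclic polytope is expected to be played by a join of cycles. For $n\ge 4m$, let $J_m(n)$ be the join of $m$ cycles, each of length $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$, with $n$ vertices in all. This is a flag $(2m-1)$-sphere. Write $f_1$ for the number of edges.

\begin{conjecture}[Lutz--Nevo \cite{LN}]\label{conj}
If $\Delta$ is a flag $(2m-1)$-sphere with $n$ vertices and $m\ge2$, then $f_1(\Delta)\le f_1(J_m(n))$, with equality only if $\Delta\cong J_m(n)$.
\end{conjecture}

The inequality is also a consequence of a conjecture of Nevo and Petersen \cite{NP} on $\gamma$-vectors. Adamaszek and Hladk\'y \cite{AH} proved Conjecture \ref{conj} for flag homology manifolds when $n$ is sufficiently large in terms of $m$, and Zheng \cite{Z} proved the inequality for all $n$ in dimensions $3$ and $5$. At the other end, the bound $\gamma_2\le\binom{\gamma_1}{2}$ of Labb\'e and Nevo \cite{LaN} gives the inequality for spheres with $n\le 5m$. We do not prove the whole conjecture. Our result enlarges the last of these ranges, extends it to manifolds, and determines the extremal complexes in most of it.

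\begin{theorem}\label{main}
Let $m\ge 2$, and let $\Delta$ be a flag $\F$-homology $(2m-1)$-manifold with $n$ vertices.
\begin{enumerate}
\item If $n\le 9m$, then $f_1(\Delta)\le f_1(J_m(n))$.
\item If $n\le 8m$ and equality holds, then $\Delta\cong J_m(n)$.
\end{enumerate}
\end{theorem}

Part (1) is proved in Section \ref{proof}. It comes from a family of inequalities which hold with no restriction on $n$ (Corollary \ref{linear}). Part (2) is proved in Section \ref{equality}.

\subsection{Preliminaries}
All complexes and graphs are finite, and all homology has coefficients in $\F$.

\sh{Homology Manifolds.}
A pure $(d-1)$-dimensional simplicial complex $\Delta$ is a \emph{homology manifold} if the link of every nonempty face $\sigma$ has the homology of $S^{d-1-|\sigma|}$. It is a \emph{homology sphere} if this also holds for $\sigma=\emptyset$. Every triangulation of a closed manifold is a homology manifold. In a connected homology manifold, any two facets are joined by a sequence of facets in which consecutive terms share a face of codimension one.

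We write $\Delta[W]$ for the subcomplex induced on a vertex set $W$. If $L$ is a homology sphere on $V$ and $\sigma$ is a nonempty face, then $L[V-\sigma]$ is acyclic, by Alexander duality.

\sh{Flag Complexes and Missing Edges.}
A complex is \emph{flag} if its faces are the cliques of its $1$-skeleton. For a flag complex $\Delta$ on $V$, let $G_\Delta$ be the graph on $V$ whose edges are the pairs that are not edges of $\Delta$. The faces of $\Delta$ are then the independent sets of $G_\Delta$. For a graph $G$, we write $e(G)$ for its number of edges and $N(v)$ for the set of neighbors of $v$. Given real numbers $x_v$ and a vertex set $S$, we put $x(S)=\sum_{v\in S}x_v$.

Let $\Delta$ be a flag homology $(2m-1)$-manifold and $F$ a facet. For $v\in F$ there is exactly one vertex $v'\ne v$ such that $(F-v)\cup v'$ is a facet; we call it the \emph{flip} of $v$. In $G_\Delta$, every vertex outside $F$ has a neighbor in $F$, and those with exactly one are the $2m$ flips. In particular $n\ge 4m$.

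\sh{Frames.}
A \emph{frame} in a graph $G$ is a vertex set $\Psi$ such that every component of the induced subgraph $G[\Psi]$ is a single vertex or a triangle. Its \emph{rank} is the number of single vertices plus twice the number of triangles. Let $\psi(G)$ be the largest rank of a frame. Passing to an induced subgraph cannot increase $\psi$.

\section{Proof of the Inequality}\label{proof}
\subsection{Outline}
For a graph $G$ on $V$, define
$$
Q_G(x)=2\sum_{v\in V}x_v-\frac32\sum_{v\in V}x_v^2-\sum_{uv\in E(G)}x_ux_v,
\qquad
\varphi(G)=\max_{x\ge0}Q_G(x).
$$
The maximum exists, since $Q_G$ tends to $-\infty$ at infinity in the nonnegative orthant. The proof has three steps. A graph with few edges has large $\varphi$. A graph of maximum degree at most $6$ satisfies $\varphi\le\psi$. Finally, topology gives $\psi(G_\Delta)\le 2m$.

Optimizing a quadratic form over vertex weights is the method of Motzkin and Straus \cite{MS}. Sorting vertices by their number of neighbors in an extremal independent set follows Fajtlowicz \cite{F}; a degree-sequence form of his bound was conjectured by Kelly and Postle \cite{KP}, and we recall that Abiad, Kumar and Pragada have approached it with an inequality of Motzkin--Straus type. The last step is the van Kampen--Flores theorem (see \cite{M}), which is also the topological input in \cite{AH}. The new ingredient is the second step, Proposition \ref{key}.

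\subsection{Proof of Theorem \ref{main}(1)}
We begin with the topology, and include the standard argument because we need it for homology spheres.

\begin{lemma}\label{top}
If $\Delta$ is a flag homology $(2m-1)$-manifold, then $\psi(G_\Delta)\le 2m$.
\begin{proof}
Deleting a single vertex from a frame, or replacing a triangle by one of its vertices, lowers the rank by one. So if the lemma fails, there is a frame with $i$ single vertices and $t$ triangles, where $i+2t=2m+1$. Then $i$ is odd, and the single vertices form a nonempty face of $\Delta$. Hence $i\le 2m$ and $t\ge1$. The link $L$ of this face is a homology $(2t-2)$-sphere. Since $\Delta$ is flag, $L$ contains the join $K$ of $t$ three-point sets.

For a complex $X$, let $D(X)$ be its deleted join. Its faces are the pairs $(\sigma,\tau)$ of disjoint faces of $X$, and exchanging $\sigma$ and $\tau$ is a free involution. The complex $D(K)$ is a join of $t$ hexagons, so it is a $(2t-1)$-sphere. Filter the reduced chain complex of $D(L)$ by $|\sigma|$. The graded pieces are direct sums of shifted reduced chain complexes of the subcomplexes $L[V(L)-\sigma]$, which are acyclic for $\sigma\neq\emptyset$. Thus $D(L)$ has the homology of $L$, that is, of $S^{2t-2}$.

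Suppose a finite complex $Y$ with a free involution has the homology of $S^r$, and let $w$ be the class of the double cover in the first cohomology group of the quotient. The Gysin sequence shows that $w^r\ne0$. It also shows that multiplication by $w$ is injective in all degrees greater than $r$, so $w^{r+1}=0$. Therefore $w^{2t-1}$ vanishes for $D(L)$ but not for its invariant subcomplex $D(K)$, a contradiction.
\end{proof}
\end{lemma}

\begin{proposition}\label{key}
If $G$ has maximum degree at most $6$, then $\varphi(G)\le\psi(G)$.
\begin{proof}
Let $x$ maximize $Q_G$. Passing to the subgraph induced on the support of $x$, we may assume that every $x_v$ is positive. The partial derivatives of $Q_G$ then vanish:
\begin{equation}\label{crit}
3x_v+x(N(v))=2\qquad\text{for all } v\in V.
\end{equation}
Multiplying by $x_v$ and summing gives $\varphi(G)=Q_G(x)=x(V)$.

Call a triangle $T$ \emph{heavy} if $x(T)\ge 2/3$. Among the frames all of whose triangles are heavy, choose $\Psi$ with the largest rank; subject to this, with the most components; and subject to this, with $x(\Psi)$ largest. Let $r$ be its rank and $I$ its set of single vertices. For $v\in I$, let $S_v$ be the set of vertices outside $\Psi$ whose only neighbor in $\Psi$ is $v$. The choice of $\Psi$ has the following consequences.
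\begin{enumerate}
\item[(a)] \emph{Every vertex $u\notin\Psi$ lies in some $S_v$ or has at least two neighbors in $\Psi$.} If $u$ had no neighbor in $\Psi$, we could add it. If its only neighbor lay in a triangle $T$, we could replace $T$ by $u$ and a vertex of $T$ not adjacent to $u$, keeping the rank and gaining a component.
\item[(b)] \emph{Each $S_v$ is a clique.} Otherwise we could replace $v$ by two nonadjacent vertices of $S_v$.
\item[(c)] \emph{If $u\in S_v$, then $x_u\le x_v$.} Otherwise we could replace $v$ by $u$.
\item[(d)] \emph{At most one $u\in S_v$ has $x_u\ge 2/9$.} By (b) and (c), two such vertices would form a heavy triangle with $v$, and adding them to $\Psi$ would raise the rank.
\end{enumerate}

Put $y_v=1$ for $v\in I$, $y_v=2/3$ for the vertices in triangles of $\Psi$, and $y_v=0$ otherwise. Let $c_u=3y_u+y(N(u))$. By \eqref{crit},
$$
\sum_u x_uc_u=\sum_v y_v\bigl(3x_v+x(N(v))\bigr)=2r,
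$$
and therefore
\begin{equation}\label{gap}
2(\varphi(G)-r)=\sum_u x_u(2-c_u).
\end{equation}
The number $2-c_u$ equals $-1$ on $I$, equals $-4/3$ on the triangles of $\Psi$, and equals $1$ on the sets $S_v$. By (a), any other vertex $u$ has at least two neighbors in $\Psi$. If $j$ of these neighbors lie in triangles, then $2-c_u\le j/3$. We charge $x_u/3$ to each of those $j$ neighbors.

Let $T$ be a triangle of $\Psi$. By \eqref{crit}, $\sum_{a\in T}x(N(a)-T)=6-5x(T)$. So the terms of \eqref{gap} for the vertices of $T$, together with the charges to those vertices, add up to at most
$$
-\tfrac43x(T)+\tfrac13\bigl(6-5x(T)\bigr)=2-3x(T)\le0 .
$$
What remains of \eqref{gap} is $\sum_{v\in I}(x(S_v)-x_v)$. By (c), the term $-x_v$ offsets the largest weight in $S_v$. By (d), the other weights in $S_v$ are less than $2/9$. Hence
\begin{equation}\label{light}
\varphi(G)-r\le \frac s9,\qquad\text{where}\quad s=\sum_{v\in I}\max(|S_v|-1,0).
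\end{equation}

We now enlarge $\Psi$ greedily, no longer asking that triangles be heavy. Start with $S_v'=S_v$ for all $v\in I$. As long as some $S_v'$ has size $p\ge2$, choose distinct $a,b\in S'_v$ and add them to $\Psi$. Then make $S_v'$ empty, and remove the neighbors of $a$ and $b$ from all the other sets $S_u'$. After each step $\Psi$ is still a frame: the single vertex $v$ has become the triangle $\{v,a,b\}$, and the rank has risen by one.

Each of $a$ and $b$ has $p$ neighbors in the clique $S_v'\cup v$, and so at most $6-p$ neighbors elsewhere. One step therefore lowers $\sum_u\max(|S_u'|-1,0)$ by at most
$$
(p-1)+2(6-p)=11-p\le 9 .
$$
This sum starts at $s$ and ends at $0$, so there are at least $s/9$ steps. By \eqref{light}, $\psi(G)\ge r+s/9\ge\varphi(G)$.
\end{proof}
\end{proposition}

\begin{corollary}\label{linear}
Let $\Delta$ be a flag homology $(2m-1)$-manifold with $n$ vertices. For every integer $k$ with $4\le k\le 8$,
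$$
e(G_\Delta)\ \ge\ (k-1)n-m\binom{k+1}{2}.
$$
\begin{proof}
For a graph $H$, put $P(H)=(k-1)|V(H)|-e(H)$. Deleting a vertex of degree at least $k-1$ does not decrease $P$. Starting from $G_\Delta$, delete such vertices one at a time until none is left. We reach an induced subgraph $H$ of maximum degree at most $k-2\le 6$.

For $v\in V(H)$, let $q_v=\deg_H(v)+3$ and $x_v=2/q_v$. Since $q_v$ is an integer, $(q_v-k)(q_v-k-1)\ge0$, which says that $2k+1-q_v\le k(k+1)/q_v$. Thus
\begin{equation}\label{chain1}
P(G_\Delta)\le P(H)=\frac12\sum_{v}(2k+1-q_v)\le\frac{k(k+1)}4\sum_v x_v .
\end{equation}
A direct expansion gives
$$
Q_H(x)=\sum_v\Bigl(2x_v-\frac{q_v}{2}x_v^2\Bigr)+\frac12\sum_{uv\in E(H)}(x_u-x_v)^2,
$$
and the first sum on the right equals $\sum_v x_v$. By Proposition \ref{key} and Lemma \ref{top},
\begin{equation}\label{chain2}
\sum_v x_v\le Q_H(x)\le\varphi(H)\le\psi(H)\le 2m .
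\end{equation}
Hence $P(G_\Delta)\le m\binom{k+1}2$, as claimed.
\end{proof}
\end{corollary}

Theorem \ref{main}(1) now follows. Choose an integer $k$ with $4\le k\le8$ and $km\le n\le (k+1)m$. Every cycle in $J_m(n)$ has length $k$ or $k+1$, and a cycle of length $q\in\{k,k+1\}$ has
$$
\frac{q(q-3)}2=(k-1)q-\binom{k+1}2
$$
missing edges. So $J_m(n)$ has exactly $(k-1)n-m\binom{k+1}2$ missing edges, and by Corollary \ref{linear}, $\Delta$ has at least as many. \qed

\section{The Case of Equality}\label{equality}
Call a flag complex $\Delta$ \emph{tight} if no vertex has three or more $G_\Delta$-neighbors in a single facet. We will show that extremal complexes are tight, and that tight manifolds are joins of cycles. The first step sums degrees over a facet, as in \cite{Z}.

\begin{lemma}\label{istight}
Under the hypotheses of Theorem \ref{main}(2), $\Delta$ is tight.
\begin{proof}
Choose $k$ with $4\le k\le 7$ and $km\le n\le(k+1)m$, and keep the notation of the proof of Corollary \ref{linear}. Equality holds throughout \eqref{chain1} and \eqref{chain2}. So every deleted vertex had degree exactly $k-1$ when it was deleted, every $q_v$ is $k$ or $k+1$, adjacent vertices of $H$ have equal weight, and $Q_H(x)=\sum_v x_v=2m$.

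Suppose some vertex was deleted, and let $z$ be the last one. The graph $H'$ induced on $V(H)\cup z$ has maximum degree at most $k-1\le6$. At the point $x$, extended by $x_z=0$, we have
$$
\frac{\partial Q_{H'}}{\partial x_z}\ \ge\ 2-(k-1)\cdot\frac2k\ >\ 0 .
$$
Hence $\varphi(H')>2m$, contradicting Proposition \ref{key} and Lemma \ref{top}. Thus $H=G_\Delta$.

Since adjacent vertices have equal weight, $3x_v+x(N(v))=q_vx_v=2$ for every $v$. Summing over a facet $F$ gives
$$
3x(F)+\sum_{u\notin F}x_u\,|N(u)\cap F|=4m=2x(V),
$$
that is,
$$
x(F)+\sum_{u\notin F}x_u\bigl(|N(u)\cap F|-2\bigr)=0 .
$$
The flip of $v\in F$ is adjacent to $v$ in $G_\Delta$, so it has weight $x_v$. The terms of the flips therefore cancel $x(F)$. All remaining terms are nonnegative, so they vanish.
\end{proof}
\end{lemma}

\begin{lemma}\label{two}
Let $L$ be a tight flag homology $2$-sphere, and let $c$ be a vertex whose link $C$ has length greater than $4$. Then $L$ is the suspension of $C$, with $c$ as one of its two poles.
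\begin{proof}
Let $L$ have $\ell$ vertices, and let $\delta_v$ be the degree of $v$ in the $1$-skeleton of $L$. Fix a facet. Its three flips are each joined in $L$ to two of its vertices. By tightness, the other $\ell-6$ vertices outside it are each joined to exactly one. So the degrees of its three vertices add up to $6+6+(\ell-6)=\ell+6$.

By Euler's relation, $L$ has $3\ell-6$ edges and $2\ell-4$ facets. Thus $\sum_v\delta_v=6\ell-12$ and $\sum_v\delta_v^2=(2\ell-4)(\ell+6)$, which gives
$$
\sum_v(\delta_v-4)=2(\ell-6),\qquad \sum_v(\delta_v-4)^2=2(\ell-6)^2 .
$$
Since $L$ is flag and is not a cone, $0\le\delta_v-4\le \ell-6$. The two equations then force every $\delta_v$ to be $4$ or $\ell-2$. In particular $\delta_c=\ell-2$, so there is just one vertex $c'\ne c$ outside $C$. The link of $c'$ is a cycle contained in the induced cycle $C$, so it equals $C$.
\end{proof}
\end{lemma}

\begin{proposition}\label{join}
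Let $\Delta$ be a tight flag homology $(2m-1)$-manifold, assumed connected if $m=1$. Then $\Delta$ is a join of $m$ cycles.
\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $m\ge2$. Then $\Delta$ is connected, since a vertex in one component would have $2m\ge 4$ neighbors in $G_\Delta$ on a facet of another. The link of a face with $2m-2$ vertices is a cycle of length at least $4$.

Suppose first that all these cycles have length $4$, and fix a facet $F$. For distinct $a,b\in F$, the link of $F-\{a,b\}$ is the cycle $a,b,a',b'$. So no vertex has exactly two $G_\Delta$-neighbors in $F$, and by tightness every vertex outside $F$ is a flip. Moreover, any two flips are joined in $\Delta$. Hence $G_\Delta$ is a perfect matching, and $\Delta$ is the join of $m$ four-cycles.

Otherwise, let $C$ be one of these cycles with length greater than $4$, and let $\mathcal S$ be the set of faces with $2m-2$ vertices whose link is $C$. Take $\tau\in\mathcal S$ and $c\in\tau$. The link of the nonempty face $\tau-c$ is a tight flag homology $2$-sphere. By Lemma \ref{two}, it is the suspension of $C$ with poles $c$ and some $c'$, so $(\tau-c)\cup c'\in\mathcal S$.

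Now consider the facets $\tau\cup\varepsilon$, where $\tau\in\mathcal S$ and $\varepsilon$ is an edge of $C$. By the last paragraph, this family is closed under passing to an adjacent facet, so it contains every facet of $\Delta$. Thus $\Delta=\Gamma*C$, where $\Gamma=\lk_\Delta(\varepsilon)$. The complex $\Gamma$ is a tight flag homology $(2m-3)$-sphere, and the induction hypothesis applies to it.
\end{proof}
\end{proposition}

Under the hypotheses of Theorem \ref{main}(2), Lemma \ref{istight} and Proposition \ref{join} show that $\Delta$ is a join of $m$ cycles. If their lengths are $n_1,\dots,n_m$, then $\Delta$ has $\sum_i n_i(n_i-3)/2$ missing edges. By strict convexity, this equals the number for $J_m(n)$ only if the lengths differ by at most one. This completes the proof of Theorem \ref{main}. \qed

\begin{example}
Part (2) fails for pseudomanifolds. Let $M$ be the complex of non-attacking rook placements on a $3\times4$ board. It is a flag triangulation of the torus with $12$ vertices, and $G_M$ is $5$-regular. Then $M*M$ is a flag $5$-dimensional pseudomanifold with $24$ vertices and $60$ missing edges, the same numbers as for $J_3(24)$. It is not a join of cycles, since some of its links are tori.
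\end{example}

The hypothesis $n\le 9m$ was needed only for the degree bound in Proposition \ref{key}, and that bound was used only in the final greedy step. If $\varphi(G)\le\psi(G)$ holds for every graph $G$, then the proofs above give Conjecture \ref{conj} for all $n$, including the case of equality. We have not been able to prove or disprove this inequality.

\end{document}
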